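\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thmgl}{Theorem}
\newtheorem{propgl}{Proposition}
\theoremstyle{definition}
\newtheorem{remgl}{Remark}
\newtheorem{remsgl}[remgl]{Remarks}

\newcommand{\mb}{\mathbb}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}

\begin{document}

\title{Factorisation of infinitesimal invariants by restriction to lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group in positive characteristic with simply connected derived group. A theorem of R.~Tange says that the regular functions on $G$ killed by the conjugation action of $\Lie(G)$ form a unique factorisation domain. We give a short elementary proof which needs no condition on the Lie algebra. By restricting to orbits of root subgroups we reduce the main step to the fact that a polynomial in one variable can divide its derivative only if that derivative is zero. The method also applies to groups that are not reductive.
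\end{abstract}

\maketitle

\section*{Introduction}

In positive characteristic the algebra $K[G]^\g$ of infinitesimal invariants of a reductive group $G$ contains all class functions and all $p$-th powers. It is a commutative counterpart of the centre of a quantised enveloping algebra at a root of unity. S.~Donkin asked whether it is a unique factorisation domain (UFD). Tange \cite[Thm.~2]{T1} showed that it is, provided the derived group $DG$ is simply connected and $\g$ has regular semi-simple elements. The heart of the matter is to prove that a function which generates a $\g$-stable ideal is itself $\g$-invariant.

Three proofs of this implication are given in Tange's papers. The one in \cite{T1} uses a grading of the coordinate ring of the big cell and the density in $\g$ of the Lie algebras of certain maximal tori. This density is the source of the condition on $\g$. In \cite[Thm.~2]{T2} the condition is removed by a separate study of $\Sp_{2n}$, based on the bideterminant bases of Oehms and De Concini. The shortest proof known to us is in \cite[Prop.~2, Cor.~2]{T3}, and it covers the higher Frobenius kernels as well. It rests on the Popov--Grosshans filtration of $K[G]$ and the theorem that the associated graded algebra is a domain \cite[\S15]{Gr}. From this theorem and a weight argument one finds that the generator is a semi-invariant, and a further step shows that it is an invariant.

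In this note we prove the implication directly, one point of $G$ at a time (Proposition~\ref{prop.ideal}). No filtration, representation theory or discussion of semi-invariants is needed, and there are no exceptional cases. In Section~\ref{s.group} we give a brief proof of the known fact that $K[G]$ is a UFD, so that the whole argument depends only on the textbook structure theory of reductive groups and on generalities about divisors. Tange's theorem, without the condition on $\g$, is proved in Section~\ref{s.invariants}. The final section is not needed for that proof. It extends the result to other actions and to non-reductive groups.

We fix an algebraically closed field $K$ of characteristic $p>0$ and a connected reductive group $G$ over $K$ with Lie algebra $\g$. The group acts on its algebra of regular functions $K[G]$ by $(g\cdot f)(h)=f(g^{-1}hg)$. The derived action of $\g$ is by derivations, and for $f\in K[G]$ and $h\in G$
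\begin{equation}\label{eq.action}
x\mapsto(x\cdot f)(h)\quad\text{is the differential at $e$ of}\quad g\mapsto f(g^{-1}hg).
\end{equation}
We call $f$ {\it invariant} if $x\cdot f=0$ for all $x\in\g$. The invariants form the subalgebra $K[G]^\g$.

\section{Unique factorisation in $K[G]$}\label{s.group}

Choose a maximal torus $T$, with character group $X(T)$, and opposite Borel subgroups $TU$ and $TU^-$ with unipotent radicals $U$ and $U^-$. Let $\alpha_1,\ldots,\alpha_r$ be the simple roots. We use the following standard facts, see \cite[\S14]{Bo} and \cite[II.1]{Jan}.
\begin{enumerate}[(a)]
\item The varieties $U$ and $U^-$ are affine spaces, and multiplication is an isomorphism of $U^-\times T\times U$ onto an open subset $\Omega$ of $G$. By the Bruhat decomposition, exactly $r$ prime divisors of $G$ lie outside $\Omega$, namely the closures of the cells of codimension one.
\item For each $j$ there is a homomorphism $\varphi_j:\SL_2\to G$ which maps the lower and upper unitriangular matrices into $U^-$ and $U$ respectively, and maps ${\rm diag}(a,a^{-1})$ to $\alpha_j^\vee(a)$.
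\item $DG$ is simply connected if and only if the map $X(T)\to\mb Z^r$ given by $\chi\mapsto(\la\chi,\alpha_j^\vee\ra)_j$ is surjective.
\end{enumerate}

The next result is well known, see \cite{FoIv}, \cite{Po} and \cite[Cor.\ to Thm.~1]{T1}. The big cell $\Omega$ and the calculation in $\SL_2$ are used as in \cite[II.2.6]{Jan} and \cite{T1}. In place of determining the multiplicities of certain divisors in local coordinates, as is done there, we compare the ranks of two lattices.

\begin{propgl}\label{prop.group}
If $DG$ is simply connected, then $K[G]$ is a UFD.
\end{propgl}

\begin{proof}
As $G$ is smooth and affine, it suffices to show that every divisor on $G$ is principal \cite[Prop.~II.6.2]{Ha}. Let $L$ be the group of divisors supported outside $\Omega$. By (a), $L$ is free of rank $r$ and $K[\Omega]$ is a UFD. So every divisor is linearly equivalent to one in $L$. For $\chi\in X(T)$ the function $\ov\chi:u^-tu\mapsto\chi(t)$ is a unit of $K[\Omega]$, so its divisor $(\ov\chi)$ on $G$ lies in $L$. We show that these principal divisors exhaust $L$.

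Define $c_j:\mb A^1\to G$ by $c_j(a)=\varphi_j\left(\begin{smallmatrix}a&-1\\1&0\end{smallmatrix}\right)$. For $a\ne0$ we have
$$\begin{pmatrix}a&-1\\1&0\end{pmatrix}=
\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix}
\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}
\begin{pmatrix}1&-a^{-1}\\0&1\end{pmatrix},$$
so (b) gives $c_j(a)\in\Omega$ and $\ov\chi(c_j(a))=a^{\la\chi,\alpha_j^\vee\ra}$. A divisor $D\in L$ is locally principal, since $G$ is smooth, and its support does not contain the image of $c_j$. So it can be pulled back along $c_j$. Taking the multiplicity of each pull-back at $0$ we get a homomorphism $\nu:L\to\mb Z^r$ with
$$\nu\big((\ov\chi)\big)=(\la\chi,\alpha_j^\vee\ra)_j\,.$$
By (c), the divisors $(\ov\chi)$ already map onto $\mb Z^r$. Since $L\cong\mb Z^r$, the surjection $\nu$ is also injective. Hence every element of $L$ is of the form $(\ov\chi)$.
\end{proof}

\section{Stable ideals and invariants}\label{s.invariants}

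We need two more standard facts, see \cite[11.10, 13.17, 13.18]{Bo}.
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item The union of the maximal tori is dense in $G$.
\item For any maximal torus $T$, the space $\g$ is spanned by $\Lie(T)$ and the vectors $d\theta(1)$, where $\theta:\mb G_a\to G$ runs through parametrisations of the root subgroups relative to $T$.
\end{enumerate}

The following is \cite[Prop.~1]{T1} without its condition on $\g$. The idea of restricting to maximal tori comes from that paper. The comparison of degrees is familiar from the theory of locally nilpotent derivations and $\mb G_a$-actions, see \cite[Ch.~1]{Fr} and \cite{CML}.

\begin{propgl}\label{prop.ideal}
If $f\in K[G]$ divides $x\cdot f$ for all $x\in\g$, then $f$ is invariant.
\end{propgl}

\begin{proof}
Let $t$ be a point of an arbitrary maximal torus $T$. By (d) it is enough to show that $(x\cdot f)(t)=0$ for all $x\in\g$. For $x\in\Lie(T)$ this follows from \eqref{eq.action}, because $g\mapsto f(g^{-1}tg)$ is constant on $T$. So by (e) we may assume that $x=d\theta(1)$ for a homomorphism $\theta:\mb G_a\to G$. Put
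$$c(a)=\theta(a)^{-1}\,t\,\theta(a)\qquad\text{and}\qquad P=f\circ c\in K[a].$$
We have $P(a+b)=f(\theta(b)^{-1}c(a)\theta(b))$. Differentiating with respect to $b$ at $b=0$ gives $P'=(x\cdot f)\circ c$. Since $f$ divides $x\cdot f$, the polynomial $P$ divides its derivative $P'$. Comparing degrees we get $P'=0$, and so $(x\cdot f)(t)=P'(0)=0$.
\end{proof}

The passage from this proposition to the theorem follows \cite[Prop.~1]{PrT} and \cite{T1}. It is an instance of Samuel's descent by logarithmic derivatives \cite{Sa}.

\begin{thmgl}[Tange]\label{thm.ufd}
Let $DG$ be simply connected. Then $K[G]^\g$ is a UFD with the same units as $K[G]$. For an irreducible $q\in K[G]$ put $q^*=q$ if $q$ is invariant and $q^*=q^p$ if it is not. Then the $q^*$ are, up to units, precisely the irreducible elements of $K[G]^\g$.
\end{thmgl}

\begin{proof}
By Proposition~\ref{prop.group}, $K[G]$ is a UFD. Its units divide everything, so they are invariant by Proposition~\ref{prop.ideal}. Each $q^*$ is invariant too, since derivations kill $p$-th powers.

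Let $f$ be a nonzero invariant and write $f=q^nh$ with $q$ irreducible, $n\ge1$ and $q\nmid h$. Dividing the equation $x\cdot f=0$ by $q^{n-1}$ gives
$$nh\,(x\cdot q)=-q\,(x\cdot h)\qquad\text{for all }x\in\g.$$
If $p\nmid n$, then $q$ divides every $x\cdot q$, so $q$ is invariant by Proposition~\ref{prop.ideal}. Thus $q^n$ is a power of $q^*$, whether or not $p$ divides $n$.

It follows that the nonzero invariants are exactly the finite products $u\prod_q(q^*)^{m_q}$, where $u$ is a unit, $m_q\ge0$ and $q$ runs through representatives of the irreducible elements of $K[G]$ modulo units. By unique factorisation in $K[G]$, the product determines $u$ and the $m_q$. This proves all the assertions.
\end{proof}

\begin{remsgl}
1.\ We used the density of the semi-simple elements in $G$, which always holds, and not their density in $\g$, which can fail for $p=2$. This is why groups such as $\Sp_{2n}$ need no special treatment.\\
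2.\ The list of irreducible elements in \cite[Thm.~2]{T1} must also be read up to units. For example, let $\xi$ be an off-diagonal matrix entry on $\GL_2$. Then $\det\cdot\,\xi^p$ is irreducible in $K[G]^\g$, but in $K[G]$ it is neither irreducible nor a $p$-th power. For semi-simple $G$ the units are constants and the distinction disappears.
\end{remsgl}

\section{Complements}

The proof of Proposition~\ref{prop.ideal} uses little about $G$ or about conjugation. Replacing root subgroups by arbitrary polynomial curves gives the following.

\begin{thmgl}\label{thm.general}
Let $H$ be a connected linear algebraic group over $K$ with Lie algebra $\h$, acting on an irreducible affine variety $X$. Assume that the points fixed by some maximal torus of $H$ are dense in $X$. Then:
\begin{enumerate}[{\rm(i)}]
\item If $f\in K[X]$ divides $x\cdot f$ for all $x\in\h$, then $f\in K[X]^\h$.
\item If $K[X]$ is a UFD, then so is $K[X]^\h$, with units and irreducible elements as described in Theorem~\ref{thm.ufd}.
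\end{enumerate}
\end{thmgl}

\begin{proof}
(i).\ Let $z\in X$ be fixed by a maximal torus $T$. We have to show that $(x\cdot f)(z)=0$ for all $x\in\h$. For $x\in\Lie(T)$ this is clear as before.

Let $R$ be the unipotent radical of $H$ and let $\pi:H\to H/R$ be the quotient map. Form $U^+=U$ and $U^-$ in the reductive group $H/R$ relative to $\pi(T)$, and put $V^\pm=\pi^{-1}(U^\pm)$. The kernel $\Lie(R)$ of $d\pi$ lies in $\Lie(V^\pm)$ and meets $\Lie(T)$ trivially. By dimension, $d\pi$ maps $\Lie(V^\pm)$ onto $\Lie(U^\pm)$ and $\Lie(T)$ onto $\Lie(\pi(T))$. Hence $\h=\Lie(V^-)+\Lie(T)+\Lie(V^+)$. The groups $V^\pm$ are connected and unipotent, so as varieties they are affine spaces \cite[14.2]{Spr}. We may therefore assume that $x$ is the tangent vector at $0$ of a morphism $\gamma:\mb A^1\to H$ with $\gamma(0)=e$.

Put $c(a)=\gamma(a)^{-1}z$ and $P=f\circ c\in K[a]$. Let $(x_i)$ be a basis of $\h$. The tangent vector of $b\mapsto\gamma(a)^{-1}\gamma(a+b)$ at $b=0$ has the form $\sum_iQ_i(a)x_i$ with $Q_i\in K[a]$, and it equals $x$ for $a=0$. From $c(a+b)=(\gamma(a)^{-1}\gamma(a+b))^{-1}c(a)$ we get
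$$P'=\sum_iQ_i\,\big((x_i\cdot f)\circ c\big).$$
So $P$ divides $P'$, and again $(x\cdot f)(z)=P'(0)=0$.\\
(ii).\ The proof of Theorem~\ref{thm.ufd} applies, with (i) in the role of Proposition~\ref{prop.ideal}.
\end{proof}

\begin{remsgl}
1.\ The density assumption holds for the conjugation action of any connected $H$ on itself, because the union of the centralisers of the maximal tori is dense \cite[11.10]{Bo}. So $K[H]^\h$ is a UFD whenever $K[H]$ is. This covers all connected solvable groups, which as varieties are products of a torus and an affine space. If $DG$ is simply connected, then it also covers the parabolic subgroups of $G$. Indeed, such a group is as a variety the product of an affine space and a Levi subgroup, and the latter inherits the surjectivity in (c).\\
2.\ For $H=G$ and $X=\g$ or $X=\g^*$, the assumption says that the semi-simple elements are dense in $X$. So Theorem~\ref{thm.general} also gives the results on $K[\g]^\g$ and $S(\g)^\g$ contained in \cite[Cor.~2]{T3}.
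\end{remsgl}

\end{document}
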